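\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fbar}{\overline F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hur}{\mathcal H}
\newcommand{\To}{\longrightarrow}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill $\square$\medskip}

\title{Hurwitz spaces with many branch points\\ violating the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd prime $\ell$, we exhibit infinitely many simple groups $G=\Omega_m(\ell)$ whose Hurwitz spaces violate the Hasse principle in the stable range. A positive proportion of the ramification types allowed by the branch cycle lemma are realized by $G$-covers of the line over $\R$ and over every $\Q_p$, but not over $\Q$, although the corresponding Hurwitz spaces are geometrically irreducible. The failure persists on smooth compactifications. These have a point over a field of characteristic zero exactly when an explicit norm equation is soluble in that field. The local points come from twisting a Kummer cover by a Galois representation, and the global ones are excluded by a quaternion class in the Brauer group.
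\end{abstract}

%-----------------------------------------------------------------------
\section{\large Introduction}

Base fields in this paper have characteristic zero. For such a field $F$, we write $\Gal_F$ for its absolute Galois group and $\chi$ for the cyclotomic character. Given a finite group $G$, a \emph{$G$-cover} over $F$ is a smooth projective geometrically connected curve $Y$ with a faithful action of $G$ and an identification $Y/G=\PP^1$, all defined over $F$. Once a compatible system of roots of unity is chosen, each geometric branch point has an inertia class in $G$. The \emph{type} of the cover is the function $\tau$ that assigns to each non-trivial conjugacy class $C$ the number of branch points with inertia class $C$. We call a type \emph{rational} if $\tau(C^k)=\tau(C)$ for all $C$ and all $k$ prime to $|G|$. By the branch cycle lemma \cite{Fr}, every $G$-cover over $\Q$ has rational type.

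The inverse problem is to decide which rational types occur over $\Q$. When $G$ has trivial center, it asks for a rational point on a smooth variety, the Hurwitz space $\Hur_\tau$. Under a mild hypothesis on $G$, the Conway--Parker theorem makes $\Hur_\tau$ geometrically irreducible as soon as all the values of $\tau$ are large. This is the \emph{stable range}, on which the approach of Fried and V\"olklein \cite{FV} to the inverse Galois problem rests. Building on the patching method of Harbater \cite{Ha}, D\`ebes \cite{De} and Deschamps \cite{Des} produced geometrically irreducible Hurwitz spaces over $\Q$ with points over every completion. A Hasse principle for Hurwitz spaces in the stable range would therefore solve the regular inverse Galois problem over $\Q$. Our purpose is to show that there is no such general principle, even for simple groups and even after compactifying.

Two earlier results are close to this question. D\`ebes and Douai \cite{DD} proved a local-global principle for the field of definition of a single $G$-cover; in our problem the cover may change with the place. On the other hand, dihedral covers of degree $2p$ with four branch points of order two are governed by the modular curve $Y_1(p)$, so Mazur's theorem excludes them over $\Q$ for primes $p\geq 11$, although they exist locally \cite{DF}. That example depends on the small number of branch points, and it disappears on the compactification, which has rational cusps. We know of no previous counterexample in the stable range.

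Our groups are the simple orthogonal groups $\Omega_m(\ell)$, where $\ell$ is any odd prime and $m$ runs through an infinite set of odd integers; one instance is $\Omega_{1453}(41)$. For each of them, and for all types $\tau$ in the stable range lying in a certain congruence class, the variety $\Hur_\tau$ has points over every completion of $\Q$, while its smooth compactifications have no point over any number field of odd degree. This is Theorem~\ref{main}. It concerns prescribed types only, and it does not obstruct regular realizations of these groups with other types (cf.\ Remark~\ref{even}).

In Section~\ref{liftings} we recall the facts that we need on Hurwitz spaces and attach an embedding problem to a branch point. In Section~\ref{twists} we go the other way: a solution of the embedding problem is used to twist a Kummer cover, which is then deformed into a $G$-cover. Section~\ref{orthogonal} constructs a conjugacy class of $\Omega_m(\ell)$ whose embedding problem amounts to a norm equation, and Section~\ref{norm} studies the arithmetic of that equation. Section~\ref{points} determines the fields over which the compactified Hurwitz spaces have points, and shows that the Brauer--Manin obstruction accounts for the answer over every number field.

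%-----------------------------------------------------------------------
\section{\large Liftings of the cyclotomic character attached to branch points}\label{liftings}

This section contains known material, arranged for later use. The Schur multiplier of $G$ is said to be \emph{generated by commutators} if, viewed inside a representation group of $G$, it is generated by those of its elements that are commutators. For the first assertion below we refer to \cite{FV} and \cite{RW}. The second one is the Conway--Parker theorem, proved in the appendix of \cite{FV}; see also \cite{Wo}.

\begin{thm}\label{FV}
Let $G$ be a finite group with trivial center.
\begin{itemize}
\item[\rm(a)] For every rational type $\tau$ there is a smooth quasi-projective $\Q$-scheme $\Hur_\tau$ whose points over any field $F$ are the isomorphism classes of $G$-covers of type $\tau$ over $F$.
\item[\rm(b)] Assume that the Schur multiplier of $G$ is generated by commutators. There is a constant $b(G)$ such that $\Hur_\tau$ is empty or geometrically irreducible whenever all the values of $\tau$ are at least $b(G)$.
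\end{itemize}
\end{thm}

We denote by $\Hur_\tau^{\,c}$ any smooth projective $\Q$-scheme containing $\Hur_\tau$ as a dense open subscheme.

A conjugacy class $C$ is \emph{rational} if $C^k=C$ for all $k$ prime to $|G|$. By a \emph{lifting for $g$ over $F$}, where $g$ is an element of $G$, we mean a continuous homomorphism $\varrho\colon\Gal_F\To G$, not necessarily surjective, such that
\begin{equation}\label{lift}
\varrho(\sigma)\,g\,\varrho(\sigma)^{-1}\ =\ g^{\,\chi(\sigma)}
\end{equation}
for all $\sigma$ in $\Gal_F$. The following is a standard refinement of the branch cycle argument.

\begin{prop}\label{necessary}
Let $g$ belong to a non-trivial rational class $C$. If there is a $G$-cover over $F$ whose type takes an odd value at $C$, then there is a lifting for $g$ over an extension of $F$ of odd degree.
\end{prop}

\pf Since $C$ is rational, the branch cycle lemma shows that $\Gal_F$ permutes the branch points with inertia class $C$. Their number is odd, so one of them lies over a closed point of $\PP^1_F$ whose residue field $F'$ has odd degree over $F$. The completion of the function field at that point is $F'((t))$, with absolute Galois group $\widehat\Z(1)\rtimes\Gal_{F'}$. The cover restricts to a $G$-torsor over $F'((t))$, which gives a homomorphism from this semidirect product to $G$. A topological generator of $\widehat\Z(1)$ is sent into $C$, and after conjugating we may suppose that it is sent to $g$. The restriction to $\Gal_{F'}$ then satisfies (\ref{lift}). \qed

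%-----------------------------------------------------------------------
\section{\large Twisted Kummer covers and their deformations}\label{twists}

We now prove a partial converse to Proposition~\ref{necessary}. The method is to smooth a degenerate cover. It combines Harbater's gluing of cyclic covers \cite{Ha} with the device of attaching Galois conjugate components, as in \cite{Ko}, \cite{CT} and \cite{MB}.

Let $h$ be an element of $G$ of order $d$, let $\varrho$ be a lifting for $h$ over $F$, and let $Z\To\PP^1$ be a geometrically connected Kummer cover over $F$ with group scheme $\mu_d$. The set $G$, with Galois action $\sigma\cdot\gamma=\varrho(\sigma)\gamma$, defines a right $G$-torsor $P$ over $F$. Let $\mu_d$ act on $P$ by making the chosen primitive $d$-th root of unity act as left multiplication by $h$. Condition (\ref{lift}) says that this action is defined over $F$. It is free and commutes with that of $G$. Hence the contracted product
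$$Z_\varrho\ =\ (Z\times_F P)/\mu_d$$
is a smooth projective curve over $F$, possibly disconnected, with an action of $G$ and quotient $\PP^1$. It is a $G$-torsor away from the branch locus of $Z$. Over $\Fbar$ it is the cover induced from $\langle h\rangle$ to $G$, namely a disjoint union of copies of $Z$ indexed by the cosets $\langle h\rangle\gamma$.

Put $N_G=2\,|G|\,\varphi(|G|)$, where $\varphi$ is Euler's function. Given a non-trivial rational class $C$ with characteristic function $\mathbf 1_C$, we say that a rational type $\tau$ is \emph{adapted to $C$} if every value of $\tau-3\cdot\mathbf 1_C$ is a positive multiple of $N_G$.

\begin{prop}\label{sufficient}
Let $G$ have trivial center, let $g$ be an element of odd order $n>1$ in a rational class $C$, and let $\tau$ be adapted to $C$. If there is a lifting for $g$ over $F$, then $\Hur_\tau$ has a point over $F((t))$.
\end{prop}

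\pf We construct a tree of projective lines over $F$ together with a cover of it. There are three kinds of components.
\begin{itemize}
\item[$\cdot$] \emph{The first line.} Let $\varrho$ be the given lifting and let $Z$ be the Kummer cover $y^n=x(x-1)$. Over the first line we put $Z_\varrho$. The exponents at $0,1,\infty$ are $1,1,-2$, all prime to $n$. So there are three branch points, and their inertia class is $C$ because $C$ is rational.

\item[$\cdot$] \emph{The second line.} Let $P_0$ be the fiber of $Z_\varrho$ at $x=2$, which is a $G$-torsor over $F$. Attach a second line to the first one at that point, and cover it by $\PP^1\times_F P_0$.

\item[$\cdot$] \emph{The teeth.} Let $F'$ be the compositum of $F(\mu_{|G|})$ and the splitting field of $P_0$, and fix a trivialization of $P_0$ over $F'$. The group $\Gal(F'/F)$ embeds in $G\times(\Z/|G|\Z)^*$, so its order $e$ divides $N_G/2$. For $h\neq1$ in $G$, of order $d$, the trivial homomorphism is a lifting for $h$ over $F'$. Applied to the Kummer cover $w^d=s$, the above construction gives a cover of $\PP^1_{F'}$, whose fiber at $s=1$ is trivialized by the point $w=1$. A \emph{tooth for $h$} is this covered line, with its point $s=1$ glued to a closed point of the second line with residue field $F'$, and with the two fibers identified through their trivializations. There are infinitely many such closed points, and we use a different one for each tooth.
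\end{itemize}

Over $\Fbar$, a tooth for $h$ splits into $e$ lines indexed by $\Gal(F'/F)$. Each of them has two branch points. Their inertia classes are those of $h^k$ and $h^{-k}$, for an integer $k$ prime to $|G|$ depending only on the index. Let $\mathcal O$ be an orbit of non-trivial classes under powering by integers prime to $|G|$. Attaching one tooth for a representative of each class in $\mathcal O$ adds exactly $2e$ branch points to every class in $\mathcal O$. As $\tau$ is adapted to $C$ and $2e$ divides $N_G$, we can do this a positive number of times for each orbit so as to reach the type $\tau$.

Call $Y_0\To X_0$ the resulting cover, and mark its $r$ geometric branch points. The curve $X_0$ has arithmetic genus zero and is stable: the first line has three marked points, each line in a tooth has two marked points and a node, and the second line has at least three nodes over $\Fbar$. The cover is a $G$-torsor outside the marked points, in particular at the nodes.

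Moreover, $Y_0$ is geometrically connected. Indeed, the trivialization of $P_0$ indexes by $G$ the geometric components lying over the second line, and every other component meets one of them. If there is a tooth for $h$, the components indexed by $\gamma$ and $h\gamma$ are joined through it, for every $\gamma$. The elements $h$ that we used meet all the non-trivial conjugacy classes, so they generate $G$ by Jordan's lemma.

The stack of admissible $G$-covers of stable $r$-pointed curves of genus zero is smooth over $\Q$, and the covers of smooth curves form a dense open substack \cite[\S\S 3--4]{ACV}. The same holds for its quotient $\mathcal A$ by the symmetric group permuting the marked points. Our cover is an $F$-point of $\mathcal A$. By \cite[Th\'eor\`eme 6.3]{LMB}, it lifts to an $F$-point of a scheme $S$ that is smooth over $\mathcal A_F$, and hence over $F$. The locus where the base curve is smooth is open and dense in $S$. So our point extends to an $F[[t]]$-point of $S$ whose generic point lies in that locus.

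Let $Y\To X$ be the generic fiber of the corresponding family. The smooth rational points of $X_0$ lift by Hensel's lemma, so $X\simeq\PP^1$ over $F((t))$. Since $Y_0$ is reduced and geometrically connected, $Y$ is geometrically connected by semicontinuity. Finally, inertia classes are locally constant in the family, so $Y\To X$ has type $\tau$. \qed

\begin{coro}\label{local}
Under the hypotheses of Proposition~\ref{sufficient}, the set $\Hur_\tau^{\,c}(F)$ is not empty. If $F$ is a completion of $\Q$, then $\Hur_\tau(F)$ is not empty either.
\end{coro}

\pf The first assertion follows from the valuative criterion of properness. For the second, the implicit function theorem shows that $\Hur_\tau(F)$ is dense in the manifold $\Hur_\tau^{\,c}(F)$. \qed

\begin{rem}\label{even}{\rm
If we omit the first line and take $P_0$ trivial, the same proof gives a rational point on $\Hur_\tau^{\,c}$ for every rational type whose values are all positive multiples of $N_G$. This is the situation familiar from \cite{De} and \cite{Des}.}
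\end{rem}

%-----------------------------------------------------------------------
\section{\large A rational class in the group $\Omega_m(\ell)$}\label{orthogonal}

From now on, $\ell$ is an odd prime. We choose four distinct primes $p_1,p_2,p_3,p_4$ subject to the following conditions:
\begin{itemize}
\item[(i)] each $p_i$ is congruent to $3$ mod $4$ and is a non-square mod $\ell$;
\item[(ii)] $p_2p_3$ is a square mod $p_1$, and $p_1p_3$ is a square mod $p_2$.
\end{itemize}
Dirichlet's theorem provides infinitely many choices. Put
$$n=p_1p_2p_3p_4,\qquad a=d_1=p_1p_2,\qquad d_2=p_1p_3p_4,\qquad d_3=p_2p_3p_4.$$
The maximal subfields of $2$-power degree in the real cyclotomic fields $\Q(\zeta_{d_j})^+$ are
$$M_1=\Q(\sqrt{a}\,),\qquad M_2=\Q(\sqrt{p_1p_3},\sqrt{p_1p_4}\,),\qquad M_3=\Q(\sqrt{p_2p_3},\sqrt{p_2p_4}\,).$$
For a field $F$, write $\Nm_j$ for the norm from $M_j\otimes F$ to $F$. Our goal in this section is to find an element of a simple group that has a lifting over $F$ precisely when the equation
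\begin{equation}\label{eq}
\Nm_1(x_1)\,\Nm_2(x_2)\,\Nm_3(x_3)\ =\ a,\qquad x_j\in M_j\otimes F,
\end{equation}
is soluble.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and consider the \'etale algebra
$$R\ =\ \F_\ell[x]/(\Phi_{d_1}\Phi_{d_2}\Phi_{d_3})\ =\ R_1\times R_2\times R_3,\qquad R_j=\F_\ell\otimes\Z[\zeta_{d_j}].$$
It has an involution $u\mapsto\bar u$ with $\bar x=x^{-1}$, and a non-degenerate symmetric bilinear form $\Tr(u\bar v)$. Let $V$ be the orthogonal sum of $R$ and a non-degenerate line. Its dimension is the odd number
$$m\ =\ 1+(p_1-1)(p_2-1)+(p_1+p_2-2)(p_3-1)(p_4-1).$$
Denote by
$$\theta\,\colon\,\SO(V)\,\To\,\F_\ell^{\,*}/{\F_\ell^{\,*}}^2\simeq\{\pm1\}$$
the spinor norm. We take for $G$ its kernel, which is the simple group $\Omega_m(\ell)$. Recall that the spinor norm of an involution in $\SO(V)$ is the Gram determinant of its $(-1)$-eigenspace.

\begin{lema}\label{schur}
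The Schur multiplier of $G$ is generated by commutators.
\end{lema}

\pf Since $m$ is odd and at least $9$, the multiplier has order two and the representation group is the spin group of $V$ \cite[Theorem 5.1.4]{KL}. Take three orthogonal vectors $e_1,e_2,e_3$ of norm one. The elements $e_1e_2$ and $e_2e_3$ of the spin group anticommute, so $-1$ is a commutator. \qed

We extend isometries of $R$ to $V$ by the identity on the extra line. In this way we obtain the group
$$T=\{\,u\in R\ \big|\ u\bar u=1\,\},$$
acting by multiplication with determinant one, and the isometries $w_k$ given by the automorphisms $x\mapsto x^k$ of $R$, for $k$ in $(\Z/n\Z)^*$. Let $g$ be multiplication by $x$. It has odd order $n$, so it lies in $G$, and it satisfies $w_k\,g\,w_k^{-1}=g^k$. We write $C$ for its conjugacy class in $G$.

The subalgebra of $R$ fixed by the involution is a product of finite fields $\F_b$. The index set $B$ is the disjoint union of the sets of primes above $\ell$ in the three fields $\Q(\zeta_{d_j})^+$. Accordingly, $R$ is the orthogonal sum of quadratic \'etale $\F_b$-algebras $R_b$. For $b$ in $B$, let $\epsilon_b\in T$ be equal to $-1$ on $R_b$ and to $1$ on the other factors.

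\begin{lema}\label{torus}
Every field $\F_b$ has odd degree over $\F_\ell$. The Sylow $2$-subgroup of $T$ is the group $\{\pm1\}^B$ generated by the elements $\epsilon_b$, and $\theta(\epsilon_b)=-1$ for all $b$.
\end{lema}

\pf Put $\ell'=\ell$ if $\ell\equiv3$ mod $4$, and $\ell'=-\ell$ otherwise. By (i) and quadratic reciprocity, $\ell'$ is a square modulo every $p_i$. So it has odd order $f$ modulo $d_j$, and $f$ is the degree of $\F_b$ for the primes $b$ of $\Q(\zeta_{d_j})^+$. Since $f$ is odd, we can write $R_b=\F_b\otimes\F_\ell[z]/(z^2-\delta)$ with $\delta$ in $\F_\ell^{\,*}$. The Gram determinant of $R_b$ is then $-\delta$ up to squares. There are two cases.
\begin{itemize}
\item[$\cdot$] If $\ell\equiv3$ mod $4$, then $\ell$ has order $f$ mod $d_j$. The algebra $R_b$ is split, $\delta$ is a square, and the elements of norm one form a cyclic group of order $\ell^f-1$.
\item[$\cdot$] If $\ell\equiv1$ mod $4$, then $\ell$ has order $2f$ mod $d_j$. The algebra $R_b$ is a field, $\delta$ is a non-square, and the elements of norm one form a cyclic group of order $\ell^f+1$.
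\end{itemize}
In both cases that order is $2$ mod $4$ and $-\delta$ is a non-square. \qed

\begin{lema}\label{weyl}
For every $k$ in $(\Z/n\Z)^*$, the isometry $w_k$ has determinant one, and $\theta(w_k)$ is the Jacobi symbol $\left(\frac ka\right)$.
\end{lema}

\pf Both assertions compare quadratic characters of $(\Z/n\Z)^*$, so they can be checked on its Sylow $2$-subgroup. By (i), this subgroup is generated by the four elements $k_p$, for $p$ dividing $n$, that are congruent to $-1$ mod $p$ and to $1$ mod $n/p$.

As a bilinear space, $R_j$ is the tensor product of the spaces $R(q)=\F_\ell\otimes\Z[\zeta_q]$ over the primes $q$ dividing $d_j$. The space $R(q)$ has even dimension $q-1$ and Gram determinant $q^{q-2}$, which is a non-square by (i).

If $p$ does not divide $d_j$, then $w_{k_p}$ is trivial on $R_j$. If it does, the $(-1)$-eigenspace of $w_{k_p}$ on $R_j$ is $R(p)^-\otimes W$. Here $R(p)^-$ has odd dimension $(p-1)/2$, and $W$ is the tensor product of the remaining factors. As $W$ has even dimension, so does the eigenspace, and its Gram determinant equals that of $W$ up to squares. For $j=1$, the space $W$ is a single factor $R(q)$, whose determinant is a non-square. For $j=2,3$, it is the tensor product of two spaces of even dimension, whose determinant is a square. Thus $\det w_{k_p}=1$, and $\theta(w_{k_p})=-1$ exactly when $p$ divides $a$. The Jacobi symbol takes the same values. \qed

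\begin{prop}\label{equivalence}
The class $C$ is rational. There is a lifting for $g$ over a field $F$ if and only if equation {\rm(\ref{eq})} is soluble over $F$.
\end{prop}

\pf The characteristic polynomial of $g$ on $V$ is separable, so its centralizer in $\mathrm{End}(V)$ is $\F_\ell\times R$. Its centralizer in the orthogonal group is therefore $\{\pm1\}\times T$, and that in $\SO(V)$ is $T$. By Lemma~\ref{weyl}, the elements of $\SO(V)$ conjugating $g$ to $g^k$ form the coset $T\,w_k$. This coset meets $G$ because $\theta$ is non-trivial on $T$. Hence $C$ is rational.

Let $\Gal_F$ act on $T$ through the automorphisms $w_{\chi(\sigma)}$. The homomorphisms $\Gal_F\To\SO(V)$ satisfying (\ref{lift}) are the maps
$$\varrho(\sigma)\ =\ u(\sigma)\,w_{\chi(\sigma)},$$
where $u$ is a continuous $1$-cocycle with values in $T$. We must decide whether $u$ can be chosen so that the quadratic character $\theta\circ\varrho$ is trivial. The component of $u$ of odd order plays no role, so by Lemma~\ref{torus} we may take $u$ with values in the permutation module $\{\pm1\}^B$. On this module $\theta$ is the product of the coordinates.

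The Galois set $B$ corresponds to the \'etale algebra $L=L_1\times L_2\times L_3$, where $L_j$ is the decomposition field of $\ell$ in $\Q(\zeta_{d_j})^+$. Shapiro's lemma and Kummer theory identify $H^1(\Gal_F,\{\pm1\}^B)$ with $(L\otimes F)^*$ modulo squares, and the map induced by $\theta$ with the norm to $F^*/{F^*}^2$. By Lemma~\ref{weyl}, the character $\sigma\mapsto\theta(w_{\chi(\sigma)})$ corresponds to the class of $(-p_1)(-p_2)=a$. So a lifting exists if and only if $a$ is a norm from $L\otimes F$ up to squares.

By the first assertion of Lemma~\ref{torus}, the field $L_j$ contains $M_j$, and the degree $[L_j:M_j]$ is odd. Hence $L_j\otimes F$ and $M_j\otimes F$ have the same norms up to squares. Since every square in $F^*$ is a value of $\Nm_1$, the condition is the solubility of (\ref{eq}). \qed

\begin{rem}{\rm
The primes $(p_1,p_2,p_3,p_4)=(3,7,19,11)$ satisfy (ii) and give $m=1453$. They satisfy (i) for a set of primes $\ell$ of density $1/16$, which contains $41$.}
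\end{rem}

%-----------------------------------------------------------------------
\section{\large Local and global solutions of the norm equation}\label{norm}

Equation (\ref{eq}) is a variant of the example of Serre and Tate on products of norms from three quadratic fields \cite[Exercise 5]{CF}, and we treat it by the same use of Hilbert symbols. Other failures of the Hasse principle of this kind, for homogeneous spaces with finite stabilizers, were given in \cite{BK}.

Let $v$ run through the places of $\Q$. Since $a$ is positive and congruent to $1$ mod $4$, condition (i) gives
\begin{equation}\label{aa}
(a,a)_v=(a,-1)_v=-1\quad\Longleftrightarrow\quad v\in\{p_1,p_2\}.
\end{equation}

\begin{prop}\label{soluble}
Equation {\rm(\ref{eq})} is soluble over $\Q_v$ for every place $v$.
\end{prop}

\pf For $v\neq p_1,p_2$, the number $a$ is a value of $\Nm_1$ by (\ref{aa}). At the two remaining places we use $\Nm_1(\sqrt a\,)=-a$. The field $M_3$ is unramified at $p_1$, so the unit $-1$ is a value of $\Nm_3$ over $\Q_{p_1}$. Likewise, it is a value of $\Nm_2$ over $\Q_{p_2}$. \qed

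\begin{lema}\label{symbol}
Let $(x_1,x_2,x_3)$ be a solution of {\rm(\ref{eq})} over $\Q_v$. Then the Hilbert symbol $(a,\Nm_2(x_2))_v$ is $-1$ for $v=p_2$, and it is $1$ for every other place.
\end{lema}

\pf Put $s_j=(a,\Nm_j(x_j))_v$. Then $s_1=1$, so that $s_2s_3=(a,a)_v$. By the projection formula, $s_j=1$ whenever $a$ is a square in the completions of $M_j$ above $v$.
\begin{itemize}
\item[$\cdot$] Let $v=p_1$. By (ii), the numbers $a$ and $p_1p_3$ differ by a square in $\Q_v$. Hence $s_2=1$.
\item[$\cdot$] Let $v=p_2$. By (ii), the numbers $a$ and $p_2p_3$ differ by a square in $\Q_v$. Hence $s_3=1$, and $s_2=-1$ by (\ref{aa}).
\item[$\cdot$] For any other place, choose $i$ in $\{3,4\}$ with $v\neq p_i$. The real biquadratic field $\Q(\sqrt{p_1p_i},\sqrt{p_2p_i}\,)$ is unramified at $v$, so its decomposition group at $v$ is cyclic. Thus one of $a$, $p_1p_i$, $p_2p_i$ is a square in $\Q_v$. As the product of the three is a square, $a$ becomes a square in the completions of $M_2$ or in those of $M_3$. So one of $s_2,s_3$ is $1$, and then both are by (\ref{aa}).\qed
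\end{itemize}

\begin{lema}\label{odd}
If {\rm(\ref{eq})} is soluble over an extension $F'/F$ of odd degree, then it is soluble over $F$.
\end{lema}

\pf Taking norms from $F'$ to $F$, we see that the left-hand side of (\ref{eq}) represents $a^{[F':F]}$ over $F$. It remains to divide $x_1$ by a suitable power of $a$. \qed

\begin{coro}\label{insoluble}
Equation {\rm(\ref{eq})} has no solution over any number field of odd degree.
\end{coro}

\pf By Lemma~\ref{odd} it is enough to consider $\Q$. For a rational solution, Lemma~\ref{symbol} would contradict Hilbert's product formula. \qed

%-----------------------------------------------------------------------
\section{\large Rational points on the Hurwitz spaces}\label{points}

We keep the group $G=\Omega_m(\ell)$ and the class $C$ of Section~\ref{orthogonal}. Let $\tau$ be any type adapted to $C$ whose values are all at least $b(G)$. These types are the sufficiently positive members of a coset of finite index in the lattice generated by the rational types. In particular, they form a positive proportion of all rational types, ordered by their number of branch points.

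The scheme $\Hur_\tau$ is non-empty by Proposition~\ref{sufficient}, applied to an algebraically closed field. It is then geometrically irreducible by Theorem~\ref{FV} and Lemma~\ref{schur}. Note also that $\tau(C)$ is odd.

\begin{thm}\label{criterion}
For every field $F$ of characteristic zero, the variety $\Hur_\tau^{\,c}$ has a point over $F$ if and only if equation {\rm(\ref{eq})} is soluble over $F$.
\end{thm}

\pf If (\ref{eq}) is soluble, Proposition~\ref{equivalence} gives a lifting for $g$ over $F$, and Corollary~\ref{local} gives a point.

Conversely, an $F$-point of the smooth variety $\Hur_\tau^{\,c}$ extends to an $F[[t]]$-point whose generic point lies in $\Hur_\tau$. So there is a $G$-cover of type $\tau$ over $F((t))$. By Propositions~\ref{necessary} and \ref{equivalence}, equation (\ref{eq}) is soluble over an extension of $F((t))$ of odd degree, hence over $F((t))$ by Lemma~\ref{odd}. Decompose each algebra $M_j\otimes F$ into fields, and replace every component of the solution by its leading coefficient as a Laurent series. The leading coefficient of a norm is the norm of the leading coefficient, so we obtain a solution over $F$. \qed

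\begin{thm}\label{main}
The geometrically irreducible Hurwitz space $\Hur_\tau$ has the following properties.
\begin{itemize}
\item[\rm(a)] It has points over $\R$ and over $\Q_p$ for every prime $p$. That is, there is a $G$-cover of type $\tau$ over every completion of $\Q$.
\item[\rm(b)] The variety $\Hur_\tau^{\,c}$ has no point over any number field of odd degree. In particular, there is no $G$-cover of type $\tau$ over $\Q$.
\item[\rm(c)] There is a quaternion class $\alpha$ in $\Br(\Hur_\tau^{\,c})$ whose local invariants add up to $1/2$ at every adelic point.
\end{itemize}
\end{thm}

\pf Assertion (a) follows from Propositions~\ref{soluble} and \ref{equivalence} together with Corollary~\ref{local}. Assertion (b) follows from Theorem~\ref{criterion} and Corollary~\ref{insoluble}.

For (c), apply Theorem~\ref{criterion} to the function field $F$ of $\Hur_\tau$. We get a solution $(x_1,x_2,x_3)$ of (\ref{eq}) over $F$, which is regular on a dense open subset $U$ of $\Hur_\tau$. Put $n_j=\Nm_j(x_j)$ and
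$$\alpha\ =\ (a,n_2)\ \in\ \Br(F).$$
Let $\nu$ be a discrete valuation of $F$, trivial on $\Q$, with residue field $\kappa$. The residue of $\alpha$ at $\nu$ is the class of $a^{\nu(n_2)}$ in $\kappa^*/{\kappa^*}^2$. It is trivial if $a$ is a square in $\kappa$. Otherwise $\nu(n_1)$ is even, so $\nu(n_2)$ and $\nu(n_3)$ have the same parity by (\ref{eq}). In that case one of $p_1p_3$ and $p_2p_3$ is a non-square in $\kappa$ as well. Since $n_2$ is a norm from $F(\sqrt{p_1p_3}\,)$ and $n_3$ is a norm from $F(\sqrt{p_2p_3}\,)$, one of the two valuations is even, and hence so are both.

Thus $\alpha$ is unramified, and it lies in $\Br(\Hur_\tau^{\,c})$ by purity. By Lemma~\ref{symbol}, its invariant at every point of $U(\Q_v)$ is $1/2$ for $v=p_2$ and $0$ otherwise. The same holds on $\Hur_\tau^{\,c}(\Q_v)$, because the invariant is locally constant and $U(\Q_v)$ is dense. \qed

By Theorem~\ref{criterion}, the variety $\Hur_\tau^{\,c}$ has a point over $\Q(\sqrt a\,)$. So its index is exactly two, whereas all its local indices are one. The same theorem settles the local-global question for these varieties over any number field.

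\begin{coro}
Over every number field $K$, the Brauer--Manin obstruction is the only obstruction to the Hasse principle for $\Hur_\tau^{\,c}$.
\end{coro}

\pf Equation (\ref{eq}) defines a torsor $X$ under a torus over $K$. Let $X^c$ be a smooth compactification of $X$. The group $\Br(X^c)$ is finite modulo constants, and $X$ has a $K$-point whenever $X^c$ has an adelic point orthogonal to that group \cite[\S 8]{Sa}.

The proof of Theorem~\ref{main} provides a morphism $U_K\To X$. As a map from $\Hur_{\tau,K}^{\,c}$ to $X^c$ it extends in codimension one, so by purity the classes of $\Br(X^c)$ pull back to $\Br(\Hur_{\tau,K}^{\,c})$. Take an adelic point of $\Hur_{\tau,K}^{\,c}$ orthogonal to these pullbacks. We can move each of its components into $U$ without changing the values of the finitely many relevant classes. Its image is then an adelic point of $X^c$ orthogonal to $\Br(X^c)$. Hence $X(K)$ is not empty, and Theorem~\ref{criterion} applies. \qed

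Finally, the phenomenon occurs above every finite group.

\begin{coro}
Every finite group is a quotient of a finite group $G'$, with trivial center and Schur multiplier generated by commutators, for which the conclusions of Theorem~\ref{main} hold for a positive proportion of the rational types.
\end{coro}

\pf By \cite[Lemma 2]{FV}, the given group is a quotient of a finite group $\Gamma$ with trivial center and Schur multiplier generated by commutators. Take $G'=G\times\Gamma$. Since $G$ is perfect, the multiplier of $G'$ is the product of those of the two factors, so it is generated by commutators. The element $(g,1)$ has odd order and rational class, and it has a lifting over a field exactly when $g$ does. The proofs of Theorems~\ref{criterion} and \ref{main} use no other property of the group. \qed

%-----------------------------------------------------------------------
\end{document}
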